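\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title[Delaunay solutions of the Cahn--Hilliard equation]{Delaunay solutions of the Cahn--Hilliard equation in the whole range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hern\'andez and Kowalczyk associated with each Delaunay unduloid $D_\tau\subset\R^d$ a periodic, rotationally symmetric solution of the Cahn--Hilliard equation, for $\ve$ below an unspecified threshold $\ve_\tau$. We show that such solutions exist for every $\tau$ and every $\ve<\sqrt{2/3}$, and that this number cannot be increased. As $\ve\to0$ their zero sets lie, over a period, within $C\ve|\log\ve|$ of $D_\tau$, with $C$ independent of $\tau$, and this order is optimal. The estimate holds for all solutions with the natural monotonicity. The proofs use degree theory, stability and balancing formulas in place of a Lyapunov--Schmidt reduction.
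\end{abstract}

\maketitle

\section{Introduction}

The stationary Cahn--Hilliard equation
\begin{equation}\label{CH}
\ve\Delta u+\frac1\ve f(u)=\ell,\qquad f(u)=u-u^3,
\end{equation}
describes the equilibria of a binary mixture. It is the Euler--Lagrange equation of
\[
\int\Big(\frac\ve2|\nabla u|^2+\frac1{4\ve}(1-u^2)^2\Big)dx
\]
under a mass constraint, and $\ell$ is the multiplier. As $\ve\to0$ the transition layers are governed by hypersurfaces of constant mean curvature (CMC); see Modica \cite{Mo} for minimizers and Hutchinson and Tonegawa \cite{HT} for critical points of bounded energy. In the opposite direction, Pacard and Ritor\'e \cite{PR} built solutions near nondegenerate CMC hypersurfaces of compact manifolds.

We study \eqref{CH} in $\R^d$, $d\ge3$, and write $n=d-1$, $x=(x',x_d)$, $r=|x'|$, $z=x_d$. The Delaunay unduloids are the embedded, periodic CMC hypersurfaces of revolution. We normalize the sum of the principal curvatures to be $1$ and place a neck in $\{z=0\}$. We label the unduloid $D_\tau$ by the ratio $\tau\in(0,1)$ of its smallest to its largest radius. It tends to a cylinder as $\tau\to1$, and to a string of tangent spheres of radius $n$ as $\tau\to0$. Its period is denoted by $2T_\tau$, its interior by $\Omega^+_\tau$ and its exterior by $\Omega_\tau^-$. The multiplier corresponding to mean curvature $1$ is
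\[
\ell_0=-\frac12\int_\R\Big(\frac d{dt}\tanh\frac t{\sqrt2}\Big)^2dt=-\frac{\sqrt2}3 .
\]

In these normalizations the theorem of Hern\'andez and Kowalczyk \cite{HK} reads as follows. For each $\tau$ there is $\ve_\tau>0$ such that, for $\ve<\ve_\tau$ and some $\ell=\ell_0+O(\ve)$, equation \eqref{CH} has a periodic, rotationally symmetric solution, which tends to $\pm1$ locally uniformly in $\Omega_\tau^\pm$ as $\ve\to0$. For $d=3$ these solutions were shown to be nondegenerate in \cite{HK2}, and Kowalczyk and Rizzi \cite{KR} constructed solutions with several Delaunay ends. In all these works the surface is fixed first, and nothing is asserted uniformly in $\tau$ or for $\ve$ of order one. Rizzi \cite{Ri} proved that periodic solutions whose interface lies in a cylinder are rotationally symmetric and monotone in $r$.

Global results are known for the related equation $\Delta u-u+u^p=0$. Dancer \cite{Da} found a global branch of periodic solutions, Alessio and Montecchiari \cite{AM} found solutions with prescribed Hamiltonian, and Wei and Yang \cite{WY} recently classified the positive solutions decaying in one direction when $d=2$, $p=3$.

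Our aim is to remove the threshold $\ve_\tau$. If $-2/(3\sqrt3)<\ve\ell<0$, the equation $f(m)=\ve\ell$ has three roots $m_-<m_0<m_+$. We call a solution $u=u(r,z)$ of \eqref{CH} a \emph{Delaunay solution} with half period $T$ if $m_-<u<m_+$, $u$ is even and $2T$-periodic in $z$, and
\[
u_r<0\ \text{ for } r>0,\qquad u_z>0\ \text{ for }0<z<T,\qquad \lim_{r\to\infty}u=m_- .
\]
Its \emph{interface} is $\Sigma=\{u=m_0\}$. Let $\rho_+>0$ be the radius of $\Sigma\cap\{z=T\}$, and let $\rho$ be the radius of $\Sigma\cap\{z=0\}$, with $\rho=0$ if this set is empty. We put $\tau(u)=\rho/\rho_+\in[0,1)$.

\begin{theorem}\label{t1}
Let $d\ge3$ and $\ell=\ell_0$. For every $\ve\in(0,\sqrt{2/3})$ and every $\tau\in(0,1)$, equation \eqref{CH} has a Delaunay solution with $\tau(u)=\tau$. For each $\ve$ these solutions can be taken in one connected family. This family starts at the cylindrical solution, and it contains solutions with $T\to\infty$ which converge, after translation, to the radial solution. If $\ve>\sqrt{2/3}$, every bounded solution is constant.
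\end{theorem}

Let $d_H$ denote the Hausdorff distance, and put
\[
\omega(\ve,\tau)=\ve\log\Big(2+\frac1{\ve+\tau}\Big).
\]
As $\ve\to0$, this is $O(\ve)$ for fixed $\tau>0$, and $O(\ve|\log\ve|)$ uniformly in $\tau$.

\begin{theorem}\label{t2}
There are $\ve_0,C>0$, depending only on $d$, such that the following holds for $\ve<\ve_0$.

\textup{(i)} Let $u$ be any Delaunay solution with $\ell=\ell_0$, and let $\tau=\tau(u)$. If $\tau>0$, then
\[
|T-T_\tau|+d_H\big(\Sigma\cap\{0\le z\le T\},\,D_\tau\cap\{0\le z\le T_\tau\}\big)\le C\omega(\ve,\tau).
\]
If $\tau=0$, then $\Sigma\cap\{0\le z\le 2T\}$ is within Hausdorff distance $C\ve|\log\ve|$ of the sphere of radius $n$ centred at $T\mathbf e_d$. Both statements also hold with $\{u=0\}$ in place of $\Sigma$.

\textup{(ii)} For every $\tau\in(0,1)$ there are a multiplier $\ell$ and a Delaunay solution $u$ with $\tau(u)=\tau$ and $T=T_\tau$ such that
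\[
|\ell-\ell_0|+d_H(\{u=0\},D_\tau)\le C\omega(\ve,\tau).
\]
Moreover $|u\mp1|\le C\ve$ at all points of $\Omega^\pm_\tau$ at distance at least $C\ve|\log\ve|$ from $D_\tau$.
\end{theorem}

Part (ii) with $\tau$ fixed contains the theorem of \cite{HK}. The uniform rate cannot be improved, even by solutions without any symmetry.

\begin{theorem}\label{t3}
There is $c_0=c_0(d)>0$ with the following property. Let $\ve$ be small, let $\tau$ be small enough depending on $\ve$, and let $\ell\in[-1,0)$. Then no bounded solution of \eqref{CH} in $\R^d$ satisfies $\pm u>0$ at all points of $\Omega_\tau^\pm$ at distance more than $c_0\ve|\log\ve|$ from $D_\tau$.
\end{theorem}

\begin{remark}
We do not prove that $\ve$ and $\tau$ determine the solution, and we do not treat the endpoint $\ve=\sqrt{2/3}$. Theorem \ref{t3} concerns the supremum over $\tau$; we do not claim that $\omega$ is optimal for fixed $\tau$.
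\end{remark}

Let us describe the method. A reduction around $D_\tau$ degenerates at both ends of the family: the cylinder has an extra periodic Jacobi field, and a neck of size $\ve$ is no wider than the layer. We therefore use no approximate solution. Existence follows from compactness and a degree computation, in the spirit of \cite{Da}.

For Theorem \ref{t2} we show that the interface of an arbitrary Delaunay solution satisfies the equations of an unduloid, with an error of one layer width on each dyadic range of $r$. Summing over these ranges gives the logarithm. The equations come from balancing formulas, as in \cite{Gui,HK}. The errors are controlled through the equation for $v_z/v_r$, where $v$ is the rescaled solution. Such quotients were used in \cite{BCN1}, and the resulting estimate is a variant of the inequality of Sternberg and Zumbrun \cite{SZ}. The logarithmic separation of neighbouring layers behind Theorem \ref{t3} is familiar for the Allen--Cahn equation, see \cite{WW}. We obtain it by the sliding method, which is used in a similar way in \cite{BCN2,Ri}.

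\section{Preliminaries}

Unless stated otherwise, $C,c>0$ and the constants in $O(\cdot)$ depend only on $d$.

\subsection{The unduloids}

A hypersurface of revolution has mean curvature $\lambda>0$ if its profile, parametrized by arclength, solves
\[
r'=\sin\theta,\qquad z'=\cos\theta,\qquad\theta'=\frac{(n-1)\cos\theta}r-\lambda .
\]
The solution with $r(0)=\varrho\in(0,n/\lambda)$ and $\theta(0)=0$ satisfies
\begin{equation}\label{del}
z'=\Phi(r),\qquad r^{n-1}r'=\int_0^sG(r)\,ds,
\end{equation}
where
\begin{equation}\label{PG}
\kappa=\varrho^{n-1}-\frac{\lambda\varrho^n}n,\quad \Phi(r)=\frac\kappa{r^{n-1}}+\frac{\lambda r}n,\quad G(r)=(n-1)r^{n-2}-\lambda\kappa-\frac{\lambda^2r^n}n .
\end{equation}
For $\varrho=0$ we take the circle $r=\frac n\lambda\sin\frac{\lambda s}n$, $z=z(0)+\frac n\lambda(1-\cos\frac{\lambda s}n)$, which also satisfies \eqref{del}.

Let now $\lambda=1$. Let $B$ be the decreasing involution of $[0,n]$ which preserves $t^{n-1}-t^n/n$. For $0<\varrho<n$ the profile is a periodic graph $r=\cR(z)$ which oscillates between $\varrho$ and $B(\varrho)$. For $\varrho<n-1$ it generates $D_\tau$ with $\tau=\varrho/B(\varrho)$, and for $\varrho=n-1$ it generates the cylinder. We need two facts.

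\smallskip
\noindent(D1) By \eqref{del}, $y=\sin\theta$ satisfies $\cR^{n-1}dy/dz=(n-1)\kappa/\cR-\cR^{n-1}/n$. Hence, as a function of $z$,
\begin{equation}\label{jac}
(\cR^{n-1}y')'+(n-1)\cR^{n-3}y=0 .
\end{equation}
So the half period is the first positive zero of the solution $Y$ of \eqref{jac} with $Y(0)=0$, $\cR(0)^{n-1}Y'(0)=1$. For the cylinder we take this as the definition. The half period is then continuous in $\varrho\in(0,n)$.

\smallskip
\noindent(D2) For small $\varrho$ we have $c(\varrho+s)\le r(s)\le\varrho+s$ on $[0,2n]$. As $\varrho\to0$ the profile converges to the circle, smoothly on compact subsets of $(0,2n]$. Indeed, $\Phi$ is convex, $\Phi(\varrho)=1$, and $\Phi\le3/4$ on $[2\varrho,1/2]$. Since $r'=\sqrt{1-\Phi^2}$, the radius $2\varrho$ is reached after length $O(\varrho)$, and then $r'\ge c$ until $r=1/2$. The rest follows from dominated convergence in the integrals giving $s$ and $z$ as functions of $r$, and from continuous dependence. In particular $c\le T_\tau\le C$ for all $\tau$.

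\subsection{Stretched variables}

Put $b=m_+-m_-$, $\lambda=-3m_0/b$, $a=(1-\lambda)/2$ and
\[
u(x)=m_-+b\,v\Big(\frac{bx}{\sqrt2\,\ve}\Big).
\]
Then \eqref{CH} becomes
\begin{equation}\label{eq}
\Delta v=W'(v)=2v(1-v)(a-v),\qquad W=\tfrac12(h')^2-\lambda h,\quad h(t)=\frac{t^2}2-\frac{t^3}3 .
\end{equation}
The relations between the roots give $b^2=12/(3+\lambda^2)$. Thus $\ve\ell\in(-2/(3\sqrt3),0)$ corresponds bijectively to $\lambda\in(0,1)$, and for $\ell=\ell_0$ this range is $0<\ve<\sqrt{2/3}$. From $\ve\ell=f(m_0)$ we get
\begin{equation}\label{H}
\ell=\ell_0H\Big(1-\frac{\lambda^2b^2}9\Big),\qquad H:=\frac{\lambda b}{\sqrt2\,\ve}.
\end{equation}
Original lengths are stretched lengths multiplied by $\lambda/H$.

From now on we work with \eqref{eq}. The half period is called $L$, and $\Sigma=\{v=a\}$, $\rho$, $\rho_+$ refer to the stretched variables. Since $0<v<1$, the derivatives of $v$ are bounded. Since $W''(0)>0$, a Delaunay solution and its derivatives decay exponentially as $r\to\infty$. We set
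\[
\mu=h'(v)=v(1-v),\qquad\sigma=h(1),\qquad E=\tfrac12(|\nabla v|^2+\mu^2),\qquad\xi=|\nabla v|^2-\mu^2 .
\]

We use the following case of \cite[Theorem 2]{LR} (exponents $3$ and $2$, after scaling). For $\lambda\in(0,1)$, in every dimension at least $2$, equation \eqref{eq} has exactly one positive solution tending to $0$ at infinity, up to translation. It is radial, decreasing and less than $1$, and the kernel of its linearization is spanned by its partial derivatives. In $\R^d$ this is the \emph{radial solution}. In $\R^n$ it is the \emph{cylindrical solution} $w_\lambda$. Since $\partial_1w_\lambda$ changes sign, the lowest eigenvalue of $-\Delta_{x'}+W''(w_\lambda)$ is negative. We write it as $-(\pi/L_\lambda)^2$ and let $\phi_\lambda>0$ be its eigenfunction.

\subsection{Stability and balancing formulas}

Let $v$ be a Delaunay solution with $\lambda\in(0,1)$. Put
\[
S=[0,\infty)\times[0,L],\qquad S'=[1,\infty)\times[1,L-1].
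\]
On $S$, the operators $\nabla$, $\dv$ and the measure are those of the $(r,z)$ plane. Define $\theta\in[0,\pi/2]$ by $\nabla v=|\nabla v|(-\cos\theta,\sin\theta)$. The derivatives of $v$ satisfy, with $\Delta$ the Laplacian of $\R^d$,
\begin{equation}\label{lin}
\Delta v_z=W''(v)v_z,\qquad \Delta v_r=\Big(W''(v)+\frac{n-1}{r^2}\Big)v_r .
\end{equation}

\begin{lemma}\label{stab}
We have $L>3$ and $v(0,L)>a$. For bounded Lipschitz $\phi$ vanishing at $z=0,L$,
\begin{equation}\label{hardy}
(n-1)\int_Sv_r^2\phi^2r^{n-3}\le\int_Sv_r^2|\nabla\phi|^2r^{n-1}.
\end{equation}
For $R\ge1/4$,
\begin{equation}\label{cacc}
\int_R^{2R}\Big(\int_0^L|\nabla v|^2|\nabla\theta|^2dz+\int_0^1v_z^2\,dz+\int_{L-1}^Lv_z^2\,dz\Big)dr\le\frac CR .
\end{equation}
\end{lemma}

\begin{proof}
If $v\le a$, then $v$ is subharmonic, which contradicts its decay. The function $v_z$ is a positive Dirichlet eigenfunction of $-\Delta+W''(v)$ in $\{0<z<L\}$, with eigenvalue $0$. Since $W''\ge-2/3$, we get $\pi^2/L^2\le2/3$. Also the quadratic form of this operator is nonnegative, and evaluating it at $v_r\phi$ gives \eqref{hardy}.

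By \eqref{lin}, the function $q=\tan\theta=v_z/|v_r|$ solves
\[
\dv(r^{n-1}v_r^2\nabla q)+(n-1)r^{n-3}v_r^2q=0,\qquad q=0\ \text{ for }z=0,L .
\]
Multiply by $q\chi(r)^2$, where $\chi$ is a cutoff equal to $1$ on $[R,2R]$ and supported in $[R/2,4R]$. Since $\int_0^Lv_z^2\,dz\le\max v_z\le C$, we obtain
\[
\int_R^{2R}\!\!\int_0^Lv_r^2|\nabla q|^2\le\frac C{R^2}\int_{R/2}^{4R}\!\int_0^Lv_z^2\le\frac CR .
\]
Now $v_r^2|\nabla q|^2\ge|\nabla v|^2|\nabla\theta|^2$. Harnack's inequality for $|v_r|$ and $q(r,0)=0$ give $\int_0^1v_z^2\,dz\le C\int_0^1v_r^2q_z^2\,dz$. The same holds near $z=L$.
\end{proof}

With $\mathbf t=(\sin\theta,\cos\theta)$, the stress tensor is
\[
\mathbb T=E\,\mathrm{Id}-\nabla v\otimes\nabla v=|\nabla v|^2\,\mathbf t\otimes\mathbf t-\tfrac12\xi\,\mathrm{Id}.
\]
Equation \eqref{eq} gives the balancing formulas
\begin{equation}\label{bal}
\dv(r^{n-1}\mathbb T\mathbf e_z)=\lambda r^{n-1}\mu v_z,\qquad
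\dv(r^{n-1}\mathbb T\mathbf e_r)=(n-1)r^{n-2}E+\lambda r^{n-1}\mu v_r .
\end{equation}

\begin{lemma}\label{signs}
Let $P_j(z)=\int_0^\infty r^j(E-\lambda h(v))\,dr$. Then
\[
P_{n-2}(0)\ge0\ge P_{n-2}(L),\qquad P_{n-1}(L)=P_{n-1}(0)>0 .
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{eq} by $r^jv_r$, we find on $z=0$ and on $z=L$ that
\[
\int_0^\infty r^j|v_r|v_{zz}\,dr=jP_{j-1}+(n-1-j)\int_0^\infty r^{j-1}v_r^2\,dr,\qquad j=n-1,\ n.
\]
We have $v_{zz}\ge0$ on $z=0$ and $v_{zz}\le0$ on $z=L$, which gives the inequalities. The equality follows by integrating the first formula in \eqref{bal} over $S$.
\end{proof}

\section{The Delaunay family for all admissible $\ve$}

\subsection{Compactness}

Let $X$ be the space of continuous functions $U(x',t)$, radial in $x'$, even and $2$-periodic in $t$, with finite norm $\sup(1+|x'|)|U|$. We identify $v$ with $U(x',t)=v(x',Lt)$. Then \eqref{eq} reads
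\[
\mathcal F(\lambda,L,U):=U-\big(-\Delta_{x'}-L^{-2}\partial_t^2+1-\lambda\big)^{-1}\big((3-\lambda)U^2-2U^3\big)=0 .
\]
The inverse is a convolution with an exponentially decaying kernel, and $U^2=O((1+|x'|)^{-2})$. Hence $\mathcal F$ is smooth, and by the Arzel\`a--Ascoli theorem it is a compact perturbation of the identity. Its zeros decay exponentially in $r$.

Let $\cM\subset(0,1)\times(0,\infty)\times X$ be the set of Delaunay solutions. Put $p_\lambda=(\lambda,L_\lambda,w_\lambda)$ and $\osc U=U(0,1)-U(0,0)$. In this section constants may also depend on a compact range of $\lambda$.

\begin{lemma}\label{comp}
Let $(\lambda_j,L_j,v_j)\in\cM$ and $\lambda_j\to\lambda\in(0,1)$. Along a subsequence one of the following holds.

\textup{(a)} The sequence converges to a point of $\cM\cup\{p_\lambda\}$.

\textup{(b)} $L_j\to\infty$, $v_j(0,0)\to0$, and $v_j(\cdot+L_j\mathbf e_d)$ converges locally uniformly to the radial solution.
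\end{lemma}

\begin{proof}
Define $r_j$ by $v_j(r_j,L_j)=a_j/2$, and suppose that $r_j\to\infty$. A subsequence of $v_j(r_j+r,L_j+z)$ converges to a solution $V$ of \eqref{eq} in $\R^2$. By \eqref{cacc}, $V_z=0$ for $-1<z<0$, and hence everywhere by analyticity. So $V$ is a bounded nonincreasing solution of $V''=W'(V)$ with $V(0)=a/2$. It joins $a$ or $1$ to $0$. This contradicts conservation of energy, since $W(a)>W(0)>W(1)$. Thus $r_j$ is bounded. As $\Delta v_j\ge cv_j$ for $r\ge r_j$, we get $v_j\le Ce^{-cr}$.

If $L_j$ is bounded, a subsequence converges in $\R^2\times X$. The limit has maximum at least $a$. By the strong maximum principle it is either a Delaunay solution or $w_\lambda$. The lowest Dirichlet eigenvalue of $-\Delta+W''(v_j)$ in $\{0<z<L_j\}$ is $0$, and this passes to the limit. In the second case this forces $L=L_\lambda$.

If $L_j\to\infty$, let $V$ be a limit of $v_j(\cdot+L_j\mathbf e_d)$. It decreases to some $V^\infty(r)$ as $|z|\to\infty$. Inequality \eqref{hardy} passes to $V^\infty$ for all $\phi=\phi(z)\in C^1_c(\R)$. Dilating $\phi$ gives $V_r^\infty=0$, so $V^\infty=0$. Since $V(0)\ge a$, $V$ is the radial solution. Finally $\limsup v_j(0,0)\le V(0,z)$ for every $z$.
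\end{proof}

\begin{lemma}\label{open}
Every point of $\cM$, and every $p_\lambda$, has a neighbourhood in which all zeros of $\mathcal F$ with $\osc U>0$ belong to $\cM$.
\end{lemma}

\begin{proof}
Consider $-\Delta_{x'}-L^{-2}\partial_t^2+W''(U)$ with Dirichlet conditions, first on $\R^n\times(0,1)$ and then on $\{x_1>0\}\times\R/2\mathbb Z$. Its essential spectrum lies in $[1-\lambda,\infty)$. At the given point both problems have a positive element in the kernel: $U_t$ or $\phi_\lambda\sin\pi t$ for the first, and $-U_{x_1}$ for the second. So their second min-max values are positive, and they remain positive nearby.

For a nearby zero with $\osc U>0$, the functions $U_t$ and $U_{x_1}$ are nonzero elements of the respective kernels. They are therefore first eigenfunctions and have strict signs. Since $\osc U>0$, $U(0,1)>0$ and $U$ decays, we get $U_t>0$ for $0<t<1$, $U_r<0$ and $U>0$. Also $U<1$ by closeness.
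\end{proof}

\subsection{The degree argument}

Fix $0<\lambda_1\le\lambda_2<1$ and let $\cM'=\cM\cap\{\lambda_1\le\lambda\le\lambda_2\}$. Call a continuous function $\varphi\colon\cM'\to\R$ \emph{admissible} if it is positive wherever $\osc U$ is small enough and negative wherever $L$ is large enough.

\begin{proposition}\label{deg}
The zero set of an admissible function contains a connected set which meets both $\{\lambda=\lambda_1\}$ and $\{\lambda=\lambda_2\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{open}, $\cM'$ is the zero set of $\mathcal F$ in a relatively open set $\mathcal O\subset[\lambda_1,\lambda_2]\times(0,\infty)\times X$. Truncate $\varphi$ and extend it to a bounded continuous function on $\mathcal O$. By Lemma \ref{comp}, the sets $\cM'\cap\{\osc U\ge\delta,\ L\le1/\delta\}$ are compact. Hence the map $(L,U)\mapsto(\varphi,\mathcal F)$ has a compact zero set in $\mathcal O$. Its Leray--Schauder degree in a neighbourhood of the zeros is defined and independent of $\lambda$. By linear homotopy it is the same for all admissible $\varphi$. By the continuation theorem \cite{LS}, it suffices to show that this degree is not zero.

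Take $\lambda=\lambda_1$ and $\varphi=\delta-\osc U$ with $\delta>0$ small. By Lemma \ref{comp} this function is admissible, and its zeros tend to $p_\lambda$ as $\delta\to0$. We have $\mathcal F(\lambda,L,w_\lambda)=0$ for all $L$. Fourier expansion in $t$ and the nondegeneracy of $w_\lambda$ show that the kernel of $D_U\mathcal F(p_\lambda)$ is spanned by $\psi=-\phi_\lambda\cos\pi t$, which we normalize by $\osc\psi=1$. The corresponding eigenvalue $(\pi/L)^2-(\pi/L_\lambda)^2$ of the self-adjoint linearization crosses $0$ with nonzero speed.

So the theorem of Crandall and Rabinowitz \cite{CR} applies. The map
\[
(L,Z)\longmapsto\delta^{-1}\mathcal F\big(\lambda,L,w_\lambda+\delta(\psi+Z)\big),\qquad\osc Z=0,
\]
extends to $\delta=0$ with invertible differential at $(L_\lambda,0)$. The resulting curve contains all zeros of $\mathcal F(\lambda,\cdot,\cdot)$ near $p_\lambda$ with $U\ne w_\lambda$, and for small $\delta>0$ it lies in $\cM$ by Lemma \ref{open}. Thus $(\varphi,\mathcal F)$ has exactly one zero, this zero is nondegenerate, and the degree is $\pm1$.
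\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{pt1}

Fix $\lambda=\lambda_1=\lambda_2\in(0,1)$. In $\cM'\cup\{p_\lambda\}$ the sets $\{L\le L'\}$ are compact. Let $\mathcal C$ be the component of $p_\lambda$. If $L$ were bounded on $\mathcal C$, then $\mathcal C$ would be a compact component of a locally compact space, and so would have a compact open neighbourhood. The function equal to $1$ on this neighbourhood and to $-1$ elsewhere would be admissible and have no zeros, contrary to Proposition \ref{deg}. So $L$ is unbounded on $\mathcal C$, and Lemma \ref{comp}(b) gives the convergence to the radial solution.

Since $v_r<0$, the ratio $\tau(v)=\rho/\rho_+$ is continuous on $\mathcal C$. It equals $1$ at $p_\lambda$, and it vanishes for large $L$ by Lemma \ref{comp}(b). Hence it takes every value in $(0,1)$.

If $\ve>\sqrt{2/3}$, then $f-\ve\ell_0$ has a single zero $m$, and is positive to its left and negative to its right. Translating a bounded solution along maximizing and minimizing sequences gives $f(\sup u)\ge\ve\ell_0\ge f(\inf u)$. So $\sup u\le m\le\inf u$. \qed

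\section{Uniform convergence to the unduloids}

In this section $\lambda$ is small, depending only on $d$. Until Section \ref{pt3}, $v$ is an arbitrary Delaunay solution.

The set $\gamma=\Sigma\cap S$ is a curve along which $r$ and $z$ both increase. It runs from $(\rho,z_0)$ to $(\rho_+,L)$, where $z_0=0$ unless $\rho=0$. We parametrize it by arclength, $\gamma(s)=(r(s),z(s))$ for $0\le s\le s_*$, so that $r'=\sin\theta(s)$ and $z'=\cos\theta(s)$. We write $\hat r(s)=1+r(s)$. By symmetry, $\dist(\cdot,\Sigma)=\dist(\cdot,\gamma)$ on $S$.

\subsection{First estimates}

\begin{lemma}\label{first}
\textup{(a)} $|\nabla v|\le C\mu$ and $\mu\le Ce^{-c\dist(\cdot,\Sigma)}$. This holds for every entire solution of \eqref{eq} with values in $(0,1)$.

\textup{(b)} $|v-a|+|\nabla v|\ge c$ for $r\ge1/2$, and $\mu\le C|\nabla v|$ in $S'$.

\textup{(c)} $s\le C\hat r(s)$, and $\int_{S\cap\{r\le R\}}\mu\le CR$ for $R\ge1$.
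\end{lemma}

\begin{proof}
(a) The first bound follows from Harnack's inequality and gradient estimates for $v$ and $1-v$. Suppose that $v>a$ on a ball of large fixed radius. Let $\phi$ be its first Dirichlet eigenfunction, with maximum $1$. The functions $a+t\phi$, $0\le t\le3/4-a$, are subsolutions, and increasing $t$ gives $v\ge3/4$ at the centre. Likewise $v\le1/8$ at the centre if $v<a$ on the ball. So away from $\Sigma$ we have $\Delta v\ge cv$ or $\Delta(1-v)\ge c(1-v)$, and comparison in balls gives the decay.

(b) Suppose that the first bound fails along a sequence of solutions and points. After translation in the $(r,z)$ plane we get a limit $V$, on a plane or a half plane, with $V=a$ and $\nabla V=0$ at an interior point. Since $V_r\le0$, the strong maximum principle gives $V_r\equiv0$. Then $V\equiv a$ by uniqueness for $V_{zz}=W'(V)$. So along the sequence $W''(v)\le-1/4$ on arbitrarily large balls in $\{x_1>0\}$. This is impossible, because $-v_{x_1}$ is a positive solution of the linearized equation there.

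In $S'$, Harnack's inequality and gradient estimates for \eqref{lin} give $|v_{rr}|\le C|v_r|$ and $|v_{zz}|\le Cv_z$. Thus $2\mu|v-a|=|\Delta v|\le C|\nabla v|$, and the second bound follows from the first.

(c) Let $R\ge1$, and write the arc of $\gamma$ where $R\le\hat r\le2R$ as $r=g(z)$, $z_1\le z\le z_1+Z$. We claim that $Z\le CR$, and may assume that $Z/R$ is large. Let $J$ be the middle third of $[z_1,z_1+Z]$. In \eqref{hardy} take $\phi=1$ on $[0,Z]\times J$, with support in $[0,2Z]\times[z_1+Z/4,z_1+3Z/4]$ and $|\nabla\phi|\le C/Z$. Points of the support with $r\ge4R$ are at distance at least $r/8$ from $\gamma$, and $\int v_r^2\,dr\le C$. So the right side is at most $CR^{n-1}/Z$.

Fix $K$ such that $v\le a/2$ wherever $v<a$ and $\dist(\cdot,\Sigma)\ge K$. Since $\int_J(g(z+K)-g(z))\,dz\le KR$, we have $g(z+K)\le g(z)+1$ on at least half of $J$. For such $z$, $v$ drops by at least $a/2$ on $[g(z),g(z)+K+1]$. As $|v_r|\le C$, this gives $\int_0^Z v_r^2r^{n-3}dr\ge cR^{n-3}$. So the left side is at least $cR^{n-3}Z$, which proves the claim.

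Summing over dyadic $R$ gives $s\le C\hat r(s)$. The last bound follows from this and $\mu(x)\le C\sum_je^{-c|x-\gamma(j)|}$, where $j$ runs over the integers in $[0,s_*]$.
\end{proof}

By (a), the values of $\mu$ at points a bounded distance apart are comparable. On the lines $z=0$ and $z=L$ put $\beta=v_r+\mu$. There
\begin{equation}\label{bog}
E=-\partial_rh(v)+\tfrac12\beta^2 .
\end{equation}
We also note that everywhere
\begin{equation}\label{hs}
|h(v)-\sigma\mathbf 1_{\{v>a\}}|\le C\mu^2 .
\end{equation}

\begin{lemma}\label{planes}
We have $c\le\lambda\rho_+\le C$ and $\lambda\rho\le n-1+C\lambda$. On $z=0$ and on $z=L$, for $R\ge1$,
\begin{equation}\label{pl}
\int_R^{2R}\beta^2dr\le\frac CR,\qquad\int_R^{2R}\mu\,dr\le C,\qquad\int_0^\infty\mu^2dr\le C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq},
\[
\beta_r-2(a-v)\beta=\Big(\lambda-\frac{n-1}r\Big)v_r-v_{zz}.
\]
Interior estimates for $v_z$ and \eqref{cacc} give $\int_{R/2}^{4R}v_{zz}^2\,dr\le C/R$ on both lines. For $\psi$ supported in $[R/2,4R]$, Lemma \ref{first}(b) gives
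\[
\int\big(\psi'-2(a-v)\psi\big)^2=\int(\psi')^2+\big(4(a-v)^2+2|v_r|\big)\psi^2\ge c\int\psi^2 .
\]
Taking for $\psi$ the product of $\beta$ and a cutoff, we get
\begin{equation}\label{pl0}
\int_R^{2R}\beta^2dr\le C(R^{-1}+\lambda^2).
\end{equation}
In particular $\int_R^{2R}E\,dr\le C$ by \eqref{bog}. Also $v\le Ce^{-c(r-\rho_+)}$, and $E\ge c$ near $(\rho_+,L)$. So the inequalities $P_{n-1}(L)>0\ge P_{n-2}(L)$ of Lemma \ref{signs} give
\[
\lambda\rho_+^n\le C(1+\rho_+)^{n-1},\qquad (1+\rho_+)^{n-2}\le C\lambda(1+\rho_+)^{n-1}.
\]
These are the bounds on $\rho_+$. The first estimate in \eqref{pl} now follows from \eqref{pl0} if $R\le\lambda^{-2}$, and from the exponential decay otherwise. The other two follow from $\mu=\beta+|v_r|$.

Finally let $\rho\ge1/\lambda$. On $z=0$, $\mu$ and $\beta$ are exponentially small outside $[\rho/2,2\rho_+]$. By \eqref{bog}--\eqref{pl},
\[
0\le P_{n-2}(0)=\sigma\rho^{n-2}-\frac{\sigma\lambda\rho^{n-1}}{n-1}+O(\rho^{n-3}),
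\]
which gives the bound on $\rho$.
\end{proof}

\subsection{Equations for the interface}

We cut the layer by the segments
\[
\Gamma_s=S\cap\{r+z=r(s)+z(s)\},
\]
parametrized by $z$. They are transversal to the level sets, since $dv/dz=|\nabla v|(\sin\theta+\cos\theta)$ along them. Put $l=|z-z(s)|$ on $\Gamma_s$. By the monotonicity of $\gamma$ we have $\dist(\cdot,\gamma)\ge l$, so $\mu\le Ce^{-cl}$. All errors will be measured by
\[
k(s)=\frac1{\hat r(s)}+\int_{\Gamma_s}\mathcal E\,dz,\qquad
\mathcal E=\begin{cases}\mu^{3/2}\big(|\nabla\theta|+\lambda+r^{-1}\big)&\text{in }S',\\ \mu&\text{in }S\setminus S'.\end{cases}
\]
Note that $\lambda\le C/\hat r\le Ck$.

\begin{lemma}\label{slice}
For $R\ge1$ we have $\int_{\{R\le\hat r\le2R\}}k\,ds\le C$. Moreover $\mu\le Ck(s)$ at both ends of $\Gamma_s$, and
\begin{equation}\label{sl}
\int_{\Gamma_s}\big(\mu^{3/2}|\theta-\theta(s)|+|\xi|\big)dz\le Ck(s).
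\end{equation}
\end{lemma}

\begin{proof}
We may assume that $R\le C/\lambda$. The integral of $\mathcal E$ over $S\cap\{R/2\le1+r\le4R\}$ is bounded. Outside $S'$ this follows from \eqref{pl}. In $S'$ we use $\mu^{3/2}|\nabla\theta|\le C\mu^{1/2}|\nabla v||\nabla\theta|$, the Cauchy--Schwarz inequality, \eqref{cacc} and Lemma \ref{first}(c). Since $|\nabla v||\nabla\theta|\le|D^2v|$, we also have $\mathcal E\le C\mu^{1/2}$. So the part of $\Gamma_s$ with $l\ge R/2$ contributes $O(e^{-cR})$ to $k(s)$. The arc $\{R\le\hat r\le 2R\}$ has length $O(R)$, and the first assertion follows.

If $\gamma(s)\notin S'$, then $k(s)\ge c$ and the other assertions are trivial. Otherwise $\Gamma_s\setminus S'$ consists of two segments of height $1$. On them $\mu\le Ck(s)$, so they are harmless in \eqref{sl}.

Consider one of the two halves $\{0\le l\le l_0\}$ of $\Gamma_s\cap S'$. By Lemma \ref{first}(b),
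\[
\int_l^{l_0}\mu^{3/2}\le C\int_l^{l_0}\mu^{1/2}|dv|\le C\mu(l)^{3/2}.
\]
Fubini's theorem then gives $\int\mu^{3/2}|\theta-\theta(s)|\le C\int\mu^{3/2}|\nabla\theta|\le Ck(s)$. Next, by \eqref{eq},
\[
\tfrac12\nabla\xi=\big(D^2v-(v_{rr}+v_{zz})\mathrm{Id}\big)\nabla v-\Big(\lambda\mu+\frac{n-1}rv_r\Big)\nabla v .
\]
The first term has length $|\nabla v|^2|\nabla\theta|$. So $|\nabla\xi|\le C\mu^{1/2}\mathcal E$ in $S'$, and
\[
\int_0^{l_0}|\xi|\,dl\le l_0|\xi(l_0)|+\int_0^{l_0}l\,|\partial_l\xi|\,dl\le C\mu(l_0)+C\int_0^{l_0}\mathcal E\,dl\le Ck(s).\qedhere
\]
\end{proof}

Put
\[
\Lambda(s)=1+\log\frac{\hat r(s)}{\hat r(0)},\qquad\Lambda=\Lambda(s_*).
\]
By Lemma \ref{slice}, $\int_0^sk\le C\Lambda(s)$ and $\int_0^s\hat r^jk\le C\hat r(s)^j$ for $j\ge1$. By Lemma \ref{planes}, $\lambda\Lambda\le C\omega(\lambda,\tau(v))$.

\begin{proposition}\label{ode}
Let $\kappa$ and $G$ be given by \eqref{PG} with $\varrho=\rho$. Along $\gamma$,
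\begin{align}
r^{n-1}z'&=\kappa+\frac{\lambda r^n}n+O(\hat r^{n-1}k),\label{F1}\\
r^{n-1}r'&=\int_0^sG(r)\,ds+O\big(\hat r^{n-1}k\Lambda(s)\big),\label{F2}\\
\int_0^{s_*}G(r)\,ds&=O(\lambda^{2-n}\Lambda).\label{F3}
\end{align}
\end{proposition}

\begin{proof}
Let $\mathfrak e$ be one of $|\nabla v|^2$, $\mu|\nabla v|$, $E$; these differ by at most $|\xi|$. Let $g$ be a fixed Lipschitz function and $j\in\{n-2,n-1\}$. On $\Gamma_s$ we have $\mu|\nabla v|\,dz=dh(v)/(\sin\theta+\cos\theta)$. So Lemma \ref{slice} and \eqref{hs} give
\begin{equation}\label{line}
\int_{\Gamma_s}r^j\mathfrak e\,g(\theta)\,dz=\frac{\sigma r(s)^jg(\theta(s))}{r'(s)+z'(s)}+O(\hat r^jk).
\end{equation}
Let $\Omega_s=S\cap\{r+z<r(s)+z(s)\}$. In $\Omega_0$ the distance to $\gamma$ is comparable to the distance to $\gamma(0)$. In $S\setminus\Omega_{s_*}$ it is comparable to the distance to $\gamma(s_*)$. Elsewhere $dr\,dz=(r'+z')\,ds\,dz$. Hence
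\begin{equation}\label{area}
\int_{\Omega_s}r^j\mathfrak e\,g(\theta)=\sigma\int_0^sr^jg(\theta)\,ds+O\Big(\hat r(0)^j+\int_0^s\hat r^jk\Big).
\end{equation}
For $s=s_*$ we may replace $\Omega_s$ by $S$ with a further error $O(\rho_+^j)$.

\medskip\noindent{\bf Step 1.} Put $r_0=r(s)+z(s)$ and $r_1=(r_0-L)_+\le r(s)$. Integrating the first formula in \eqref{bal} over $\Omega_s$, and using \eqref{line} and \eqref{area}, we get
\[
\sigma r^{n-1}z'=\int_0^{r_0}t^{n-1}E(t,0)\,dt-\int_0^{r_1}t^{n-1}E(t,L)\,dt+\frac{\sigma\lambda}n(r^n-\rho^n)+O(\hat r^{n-1}k).
\]
We insert \eqref{bog}. On $z=L$, the term $-\partial_rh(v)$ contributes at most $r_1^{n-1}(\sigma-h(v(r_1,L)))=O(\hat r^{n-1}k)$. On $z=0$ it contributes
\[
\sigma\rho^{n-1}-r_0^{n-1}h(v(r_0,0))+(n-1)\int_0^{r_0}t^{n-2}\big(h(v)-\sigma\mathbf 1_{\{v>a\}}\big)dt .
\]
If $z_0\le\hat r$, then $r_0\le C\hat r$, and this equals $\sigma\rho^{n-1}+O(\hat r^{n-1}k)$ by \eqref{hs}, \eqref{pl} and Lemma \ref{slice}. If $z_0>\hat r$, then $\rho=0$, $r_0\le Cz_0$ and $\mu\le Ce^{-cz_0}$ on $z=0$, so all the integrals over $z=0$ are $O(1)$. In both cases
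\begin{equation}\label{F0}
r^{n-1}z'=\kappa+\frac{\lambda r^n}n+M_0(r_0)-M_L(r_1)+O(\hat r^{n-1}k),
\end{equation}
where $M_z(R)=\frac1{2\sigma}\int_0^Rt^{n-1}\beta(t,z)^2dt$. If $n\ge3$, then \eqref{pl} shows that both $M$ terms are $O(\hat r^{n-2})$, and \eqref{F1} follows.

If $n=2$, \eqref{pl} gives only logarithmic bounds. In Steps 2 and 3 we assume that $n=2$ and prove that $M_L(\rho_+)$ and $M_0(\infty)$ are bounded, which again gives \eqref{F1}. Note that $\kappa\ge0$ by Lemma \ref{planes}.

\medskip\noindent{\bf Step 2.} We claim that the segment $[0,\rho_+/8]\times\{L\}$ is at distance at least $c/\lambda$ from $\gamma$. This is clear if $\rho\ge\rho_+/4$. Otherwise, on the arc $r\ge\rho_+/4$, \eqref{F0} gives $z'\ge c-C\lambda|\log\lambda|-Ck$. So this arc has height at least $c/\lambda$, and the claim follows. Lemma \ref{first}(a) now gives $M_L(\rho_+/8)\le C$, and \eqref{pl} gives $M_L(\rho_+)\le C$.

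\medskip\noindent{\bf Step 3.} By \eqref{pl}, and the exponential decay for $r\le\rho/2$,
\[
M_0(R)\le C+C\log_+\frac R{1+\rho}.
\]
Let $K$ be a large constant, and suppose that $M_0(R_1)=K$ for some $R_1$; otherwise there is nothing to prove. Then $R_1/(1+\rho)$ is large. By \eqref{F0} and Step 2, $z'\ge K/r-Ck$ where $r\ge R_1$.

Let $R\ge2R_1$ and $\mathcal U=\{(r,z):R/2<r<2R,\ v<a/2\}$. Since $v(\cdot,0)$ decreases, \eqref{pl} gives $Rv(R,0)\le C$. In particular $(R,0)\in\mathcal U$.

Let $(r,z)\in\overline{\mathcal U}\cap S$. All points of $\gamma$ with radius at least $r+R/2$ have height at least $z+K\log(5/4)-C$. So the distance from $(r+R,z)$ to $\gamma$ is at least $\min\{R/2,\,K\log(5/4)-C\}$. We fix $K$ so large that this implies $v(r+R,z)\le a/16$.

The function $y=\sqrt r\,v$ solves $y_{rr}+y_{zz}=Vy$, where $V=2(1-v)(a-v)-1/(4r^2)$. In $\mathcal U$ we have $V(r+R,z)\ge V(r,z)\ge1/9$. Hence $y(r+R,z)-y(r,z)/4$ is a subsolution of the same equation in $\mathcal U$. It is periodic in $z$, nonpositive where $v=a/2$, and at most $C\sqrt R$. By the maximum principle it is at most
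\[
C\sqrt R\,\big(e^{-(r-R/2)/3}+e^{-(2R-r)/3}\big).
\]
At $(R,0)$ this gives
\[
2R\,v(2R,0)\le\tfrac12R\,v(R,0)+CRe^{-R/6}.
\]
So the sum of $Rv(R,0)$ over $R=2^jR_1$, $j\ge1$, is bounded. Since $|\beta|\le Cv$, we conclude that $M_0(\infty)\le C$.

\medskip\noindent{\bf Step 4.} Let $n\ge2$. Integrate the second formula in \eqref{bal} over $\Omega_s$. The lines $z=0,L$ contribute nothing, since $v_z=0$ there. By \eqref{line} and \eqref{area},
\[
r^{n-1}r'=\int_0^s\big((n-1)r^{n-2}-\lambda r^{n-1}z'\big)ds+O\big(\hat r^{n-1}k+\hat r^{n-2}\Lambda(s)\big).
\]
Substituting \eqref{F1} gives \eqref{F2}. Integrating over $S$ instead gives \eqref{F3}.
\end{proof}

\subsection{Comparison with an unduloid}

\begin{proposition}\label{compare}
Let $\varrho\ge0$ and $|\varrho-\rho|\le A$. Let $\bar\gamma=(\bar r,\bar z)$ be the profile \eqref{del} of mean curvature $\lambda$ starting at $(\varrho,z_0)$. Let $\bar s$ be the length of its half period, or of the quarter circle if $\varrho=0$. If $\lambda$ is small depending on $d$ and $A$, then
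\[
|s_*-\bar s|+\max_{[0,s_*]}|\gamma-\bar\gamma|\le C(d,A)\,\Lambda .
\]
\end{proposition}

\begin{proof}
Constants may now depend on $A$. Replacing $\rho$ by $\varrho$ changes $\kappa$ by $O(\hat r(0)^{n-2})$, so \eqref{F1}--\eqref{F3} remain true with the $\kappa$ and $G$ of $\bar\gamma$. Integrating \eqref{F2} and subtracting the identity for $\bar r$, we get
\[
|r^n-\bar r^n|(s)\le C\hat r^{n-1}\Lambda(s)+Cs\int_0^s|G(r)-G(\bar r)| .
\]
On $[0,s]$ both radii are at most $C\hat r(s)$, and in this range $|G'|\le C\hat r(s)^{n-3}$. Therefore
\begin{equation}\label{gron}
|r-\bar r|(s)\le C\Lambda(s)+\frac C{\hat r(s)}\int_0^s|r-\bar r| .
\end{equation}
(If $r(s)\le1$, then $s\le C$ and this is trivial.) By Lemmas \ref{first}(c) and \ref{planes}, we can fix $\eta\in(0,1/2)$ such that $\eta<\lambda\rho_+$, and such that $s\le n/\lambda$ whenever $r(s)\le\eta/\lambda$. Then we fix $\eta_0<\eta/8$ so small that (D2) applies below.

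\medskip\noindent{\bf Case 1: $\lambda\varrho\le\eta_0$.} We work on $0\le s\le\min\{s_*,2n/\lambda\}$. Define $s_1<s_2$ by $r(s_1)=4(1+\rho+A)$ and $r(s_2)=\eta/\lambda$. On $[0,s_1]$, \eqref{gron} and Gronwall's lemma give $|r-\bar r|\le C$.

For $s\ge s_1$ we have $r,\bar r\ge c(\varrho+s)$, by Lemma \ref{first}(c) and (D2). Hence
\begin{equation}\label{nu}
|\Phi(r)-\Phi(\bar r)|\le C\nu(s)|r-\bar r|,\qquad\nu(s)=\frac\varrho{(\varrho+s)^2}+\lambda,\qquad\int_0^{2n/\lambda}\nu\le C .
\end{equation}
On $[s_1,s_2]$ we have $0\le\Phi(r)\le1/2$ and $r',\bar r'\ge0$. Comparing both derivatives with $\sqrt{1-\Phi(r)^2}$, by means of \eqref{F1} and \eqref{del}, we find
\[
|r'-\bar r'|\le Ck+C\nu|r-\bar r| .
\]
So $|r-\bar r|\le C\Lambda$ up to $s_2$. Beyond $s_2$ the same bound follows from \eqref{gron}, since there $\hat r\ge\eta/\lambda$.

By \eqref{F1} and \eqref{nu}, $|z'-\bar z'|\le Ck+C\nu\Lambda$ for $s\ge s_1$. If $\rho\ge2A+1$, this also holds on $[0,s_1]$; otherwise $s_1\le C$. Thus $|\gamma-\bar\gamma|\le C\Lambda$.

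By (D2), $\bar r$ decreases by at least $c/\lambda$ on $[\bar s,2n/\lambda]$, while $r$ increases. Hence $s_*<2n/\lambda$. Now \eqref{F3} and \eqref{del} give $|\bar r'(s_*)|\le C\lambda\Lambda$. On the interval $[\eta/(2\lambda),2n/\lambda]$, which contains $s_*$, (D2) gives $|\bar r'(s)|\ge c\lambda|s-\bar s|$. So $|s_*-\bar s|\le C\Lambda$.

\medskip\noindent{\bf Case 2: $\lambda\varrho>\eta_0$.} By Lemma \ref{planes}, $\lambda\varrho\in[\eta_0,n-\frac12]$. Here $z_0=0$, $\Lambda\le C$ and $\int k\le C$. The curve $\bar\gamma$ is the graph of $\bar\cR(z)=\lambda^{-1}\cR(\lambda z)$, where $c\le\cR\le C$ and the derivatives of $\cR$ are bounded. From \eqref{gron} we get $|r-\bar r|\le C$. Then \eqref{F1} and \eqref{F2} give $|\gamma'-\bar\gamma'|\le Ck$. Consequently
\[
|\gamma-\bar\gamma|\le C,\qquad\mu\le Ce^{-c|r-\bar\cR(z)|}\ \text{ in }S .
\]
Let $\vartheta(z)=\arctan\bar\cR'(z)$. On $\Gamma_s$ we have $|\vartheta(z)-\theta(s)|\le Ck(s)+C\lambda(1+l)$. So \eqref{sl} gives
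\begin{equation}\label{I}
\int_0^LI(z)\,dz\le C\lambda^{2-n},\qquad I(z):=\int_0^\infty r^{n-2}\mu^{3/2}|\theta-\vartheta(z)|\,dr .
\end{equation}

It remains to show that $L$ is within $C$ of the half period of $\bar\gamma$. Near the cylinder \eqref{F3} is too weak for this, and we need errors proportional to $N=\max v_z$. We first note that
\begin{equation}\label{N}
0\le v_z\le CN\mu^{1/2}\quad\text{in }S .
\end{equation}
Indeed, $\Delta\sqrt v\le\frac34\sqrt v$ and $\Delta\sqrt{1-v}\le\frac34\sqrt{1-v}$, while $W''\ge3/4$ near $0$ and near $1$. So \eqref{N} follows from \eqref{lin} and the maximum principle on the set where $\mu$ is small.

Define
\[
\Theta(z)=\int_0^\infty r^{n-1}|v_r|v_z\,dr,\qquad\Xi(z)=(n-1)\int_0^\infty r^{n-2}\big(E-\lambda h(v)-v_z^2\big)dr .
\]
Integrate in $r$ the second formula in \eqref{bal}, and the first one divided by $r$. This gives the exact identities
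\[
\Theta'=\Xi+(n-1)\int_0^\infty r^{n-2}v_z^2\,dr,\qquad\Xi'=-(n-1)\int_0^\infty r^{n-3}|v_r|v_z\,dr .
\]
We have $\big|v_z-\bar\cR'|v_r|\big|\le C\mu|\theta-\vartheta|$ and $|v_r|\le Cr$. With \eqref{N} and the decay of $\mu$, we obtain
\[
\Theta'=\Xi+(n-1)\frac{\bar\cR'}{\bar\cR}\Theta+O(NI+N\lambda^{3-n}),\qquad\Xi'=-\frac{n-1}{\bar\cR^2}\Theta+O(N\lambda^{4-n}).
\]
Regard $y=\Theta/(N\bar\cR^{n-1})$ and $p=\lambda^{n-2}\Xi/N$ as functions of $t=\lambda z\in[0,\lambda L]$, and note that $\lambda L\le C$. By \eqref{I} they solve
\[
y'=\cR^{1-n}p,\qquad p'=-(n-1)\cR^{n-3}y
\]
up to errors of size $O(\lambda)$ in $L^1$. This is equation \eqref{jac}. Since $y(0)=0$,
\begin{equation}\label{yY}
y=p(0)Y+O(\lambda)\quad\text{on }[0,\lambda L],
\end{equation}
with $Y$ as in (D1). Also $y\ge0$, $y(\lambda L)=0$, and $p(0)\ge0$ by Lemma \ref{signs}.

We claim that $\max y\ge c$. By \eqref{N}, $v_z$ attains its maximum at a point with $|r-\bar\cR(z)|\le C$. Since $|\nabla v_z|\le CN$, we have $v_z\ge N/2$ on a horizontal interval of length $c$ around this point. On the same line $v$ falls from $3/4$ to $1/4$ within distance $C$. So $|v_r|\ge c$ on that interval, by Harnack's inequality, and the claim follows.

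Now \eqref{yY} gives $p(0)\ge c$. It also shows that $Y$ is not increasing on $[0,\lambda L]$, so $\lambda L\ge c$. Finally it gives $Y\ge-C\lambda$ on $[0,\lambda L]$ and $|Y(\lambda L)|\le C\lambda$. The first positive zero of $Y$ is simple, and $\lambda\varrho$ stays in a compact subset of $(0,n)$. Hence $\lambda L$ is within $C\lambda$ of this zero. By (D1), $|L-\bar z(\bar s)|\le C$. Since $\bar z'\ge c$ and $|L-\bar z(s_*)|\le C$, we get $|s_*-\bar s|\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $\tau=\tau(v)$, and apply Proposition \ref{compare} with $\varrho=\rho$. If $\tau=0$, it shows that $\gamma$ is within $C\Lambda$ of a quarter of the circle of radius $n/\lambda$ centred at $(0,L)$.

If $\tau>0$, it gives $|\lambda\rho_+-B(\lambda\rho)|\le C\lambda\Lambda$. Let $\varrho$ solve $\lambda\varrho/B(\lambda\varrho)=\tau$. Since $B$ is decreasing,
\[
\Big|\log\frac\varrho\rho\Big|\le\Big|\log\tau-\log\frac{\lambda\rho}{B(\lambda\rho)}\Big|=\Big|\log\frac{B(\lambda\rho)}{\lambda\rho_+}\Big|\le C\lambda\Lambda .
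\]
So $|\varrho-\rho|\le C\lambda\rho\Lambda\le C$. A second application of Proposition \ref{compare}, with this $\varrho$, gives
\begin{equation}\label{main}
|\lambda L-T_\tau|+d_H\big(\lambda(\Sigma\cap\{0\le z\le L\}),\,D_\tau\cap\{0\le z\le T_\tau\}\big)\le C\omega(\lambda,\tau).
\end{equation}

The zero set of $u$ is a level set $\{v=a+O(\lambda)\}$. By Lemma \ref{first}(a) it lies within distance $C$ of $\Sigma$. Conversely, by Lemma \ref{first}(b), it passes within distance $C$ of every point of $\gamma$ with $r\ge1$, and the rest of $\gamma$ has bounded length. So the estimates above also hold for the zero set.

If $\ell=\ell_0$, then \eqref{H} shows that $H=1+O(\ve^2)$ and that $\lambda$ is comparable to $\ve$. Returning to the original variables proves (i).

For (ii), fix $\tau\in(0,1)$ and take $\lambda_1=\ve/4$, $\lambda_2=2\ve$. As in Section \ref{pt1}, the function $\tau(v)-\tau$ is admissible by Lemma \ref{comp}. Proposition \ref{deg} gives a connected set of Delaunay solutions with $\tau(v)=\tau$ on which $\lambda$ runs from $\lambda_1$ to $\lambda_2$. Each of them yields a solution of \eqref{CH}, for the given $\ve$ and for $\ell$ as in \eqref{H}. By \eqref{main} its half period is
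\[
T=\frac{\lambda L}H=\frac{T_\tau+O(\omega(\ve,\tau))}H .
\]
We have $H<1/2$ at $\lambda_1$ and $H>2$ at $\lambda_2$, while $T_\tau\ge c$. So $T=T_\tau$ for one of these solutions. For it $H=1+O(\omega(\ve,\tau))$. The bounds on $\ell$ and on the zero set now follow from \eqref{H}, \eqref{main} and periodicity.

Finally take a point of $\Omega^+_\tau\cap\{0\le z\le T\}$ at distance at least $C\ve|\log\ve|$ from $D_\tau$. Move it to the axis and then up to $z=T$. Its distance from $D_\tau$ does not decrease, so it does not cross $\Sigma$. Hence $u>m_0$ at the starting point. Moving radially outwards shows in the same way that $u<m_0$ at the corresponding points of $\Omega_\tau^-$. Lemma \ref{first}(a) and $m_\pm=\pm1+O(\ve)$ give the last assertion. \qed

\subsection{Proof of Theorem \ref{t3}}\label{pt3}

Suppose that such a solution exists. In the stretched variables $0<\lambda\le C\ve$, and $0<v<1$ by the maximum principle. Put $M=2c_0|\log\ve|$ and $\varrho=nb/(\sqrt2\,\ve)$, and consider the two tangent balls of radius $\varrho$ centred at $\pm\varrho\,\mathbf e_d$. If $\tau$ is small enough, then by (D2) the following holds in $\{|x|\le\varrho\}$: we have $v>a$ at depth at least $M$ inside either ball, and $v<2/3$ at distance at least $M$ from both.

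Let $R=4\sqrt{\varrho M}$. Every point with $|x|\le R$ is within $R^2/(2\varrho)=8M$ of one of the balls, and so within $9M$ of $\{v>a\}$. Since $|\nabla\log v|\le C$, we can fix $c_0$ so small that
\[
v>\eta:=\ve^{1/5}\quad\text{in }\{|x|\le R\}.
\]

We now build a subsolution. Put $t_1=1-\eta/2$. For $\eta\le t\le t_1$ we have $h'(t)-h'(t_1)=(t_1-t)(t_1+t-1)$ and $h'(t_1)\ge\eta/4$. Since $\lambda>0$,
\[
W(t)-W(t_1)\ge\tfrac12\big(h'(t)^2-h'(t_1)^2\big)\ge\frac{\eta^2}8(t_1-t).
\]
Let $P''=W'(P)+\eta^2/16$, $P(0)=t_1$, $P'(0)=0$. Then $P''(0)<0$, and $\eta^2(t_1-P)/8\le(P')^2\le1$ as long as $P\ge\eta$. So $P$ decreases to $\eta$ in a time $t_2\le C/\eta$. With $R_0=16n/\eta^2$, the $C^{1,1}$ function $\psi(x)=P((|x|-R_0)_+)$ satisfies $\Delta\psi\ge W'(\psi)$ in $\{|x|<R_0+t_2\}$ and equals $\eta$ on the boundary. The radius $R_0+t_2=O(\ve^{-2/5})$ is much smaller than $R$.

Centre $\psi$ at $\frac R2\mathbf e_d$. Its ball is then at distance at least $R/4$ from $\{v=a\}$, so $v>t_1\ge\psi$ on it by Lemma \ref{first}(a). Slide the centre to $\frac R2\mathbf e_1$ within $\{|x|\le R/2\}$. There is no contact on the boundary, because $v>\eta$, and no interior contact, by the strong maximum principle. Hence $v(\frac R2\mathbf e_1)>t_1>2/3$. But this point is at distance $\sqrt{\varrho^2+4\varrho M}-\varrho\ge M$ from both balls, a contradiction. \qed

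\end{document}
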